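\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\tG}{\widetilde G}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
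\DeclareMathOperator{\codim}{codim}

\title{Finite abelian groups acting on rationally connected fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite abelian groups with smallest invariant factor different from $2$ that act faithfully on a rationally connected fourfold. This includes all abelian groups of odd order. The answer is given by the inequality $\sum(1-1/d_i)\le 4$ for the invariant factors $d_i$. Among all finite abelian groups acting on rationally connected fourfolds, at most finitely many violate this inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All varieties in this paper are complex. We ask which finite abelian groups embed into the group $\Bir(X)$ of birational self-maps of a rationally connected variety $X$ of given dimension.

For surfaces the answer is due to Blanc \cite{Bl07}. Threefolds were first considered by Loginov \cite{Lo24}. Loginov, Pinardin and Zhang \cite[Theorem 1.5]{LPZ25} then showed that a finite abelian group acting on a rationally connected threefold is a product of subgroups of the Cremona groups of ranks $1$ and $2$, or is one of four explicit groups, or acts on a Fano threefold with no anticanonical divisor. Loginov \cite{Lo26} has since removed the last alternative and put the answer in the following form. For $G\simeq\Z/d_1\times\dots\times\Z/d_s$ with $1<d_1\mid\dots\mid d_s$, define the \emph{complexity}
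\[
c(G)=\sum_{i=1}^s\Bigl(1-\frac1{d_i}\Bigr).
\]

\begin{thm}[{\cite[Theorem 1.2, Proposition 1.7]{Lo26}}]\label{thm-known}
If $c(G)\le n$, then $G$ acts faithfully on a rationally connected variety of dimension $n$. For $n\le3$ the converse holds.
\end{thm}

Whether the converse holds for all $n$ is \cite[Question 1.8]{Lo26}. For elementary abelian $p$-groups it follows from a bound of Koll\'ar and Zhuang \cite[Corollary 11]{KZ24}. Bounds that treat one prime at a time do not suffice in general. For instance, $c((\Z/6)^5)>4$, while both Sylow subgroups of $(\Z/6)^5$ act on rational fourfolds. In dimension three, groups of this kind are excluded with the help of the classification of terminal singularities, the orbifold Riemann--Roch formula, and the classification of finite groups acting on K3 surfaces. No comparable classifications are available one dimension higher.

We prove the following.

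\begin{thm}\label{thm-main}
Let $X$ be a rationally connected variety of dimension $4$, and let $G\subset\Bir(X)$ be a finite abelian group with invariant factors $1<d_1\mid\dots\mid d_s$.
\begin{enumerate}
\item If $d_1\ne2$, then $c(G)\le4$.
\item For arbitrary $d_1$, the inequality $c(G)\le4$ fails for at most finitely many isomorphism classes of groups $G$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor-list}
A finite abelian group $G$ with $d_1\ne2$ acts faithfully on a rationally connected fourfold if and only if it appears in Table 1. This applies to all abelian groups of odd order. Also, $(\Z/m)^5$ admits such an action if and only if $m\le5$.
\end{corollary}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
 & $G$ & \\ \hline
(1) & generated by at most four elements & \\ \hline
(2) & $(\Z/3)^3\times\Z/3k\times\Z/3l$ & $k,l\ge1$\\ \hline
(3) & $(\Z/3)^2\times(\Z/6)^2\times\Z/6k$ & $k\ge1$\\ \hline
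(4) & $(\Z/4)^4\times\Z/4k$ & $k\ge1$\\ \hline
(5) & $(\Z/3)^2\times\Z/6\times(\Z/12)^2$ & \\ \hline
(6) & $(\Z/3)^2\times(\Z/9)^3$ & \\ \hline
(7) & $\Z/3\times(\Z/6)^4$ & \\ \hline
(8) & $(\Z/4)^3\times(\Z/8)^2$ & \\ \hline
(9) & $(\Z/5)^5$ & \\ \hline
(10) & $(\Z/3)^6$ & \\ \hline
\end{tabular}

\smallskip
\emph{Table 1. Abelian groups with $d_1\neq2$ acting on rationally connected fourfolds}
\end{center}

\begin{example}
The group (7) acts diagonally on the Fano hypersurface
\[
\{x_0^6+\dots+x_4^6+x_5^3=0\}\subset\PP(1,1,1,1,1,2).
\]
It has index $2$ in $(\Z/6)^5$, which acts faithfully on no rationally connected fourfold.
\end{example}

The substance of Theorem \ref{thm-main} is part (1). Part (2) is a short consequence of Theorem \ref{thm-known} and Birkar's boundedness theorem, and it gives no explicit list. Thus we do not settle dimension four completely.

\begin{question}
Is the finite set of exceptions in Theorem \ref{thm-main}(2) empty?
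\end{question}

\subsection*{Sketch of proof of Theorem \ref{thm-main}}
A counterexample acts on a terminal Fano fourfold $X$, and the main case is $G\supset(\Z/3)^5$. We count the divisors on $X$ that are fixed pointwise by elements of order $3$. If there are six of them, we take three copies of a quotient of the cone over $X$ and cut out a three-dimensional klt singularity in their product. This reduces the problem to surfaces.

If there are at most five, we study the equivariant Hilbert series of the cone modulo $3$. Its poles come from a short list of subvarieties of $X$, and they control the elements of $G$ of order prime to $3$. The list includes the fixed points of $(\Z/3)^5$. We show that these are hypersurface singularities of an explicit form, which is all we need to know about terminal singularities.

The use of Euler characteristics modulo $p$ follows Haution \cite{Ha19} and Koll\'ar--Zhuang \cite{KZ24}. Cutting down a cone that carries a large boundary is an idea from \cite{BMSZ18}. Section \ref{sec-A} uses an invariant anticanonical divisor and the subgroup preserving a volume form, as \cite{LPZ25} does.

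\subsection*{Structure of the paper}
Section \ref{sec-prelim} contains the general tools, and Section \ref{sec-terminal} the local theorem. In Section \ref{sec-fano} we prove part (2) and reduce part (1) to groups containing $(\Z/3)^5$. Sections \ref{sec-refl} and \ref{sec-fixed} deal with the fixed divisors and the fixed points of such groups. Sections \ref{sec-A} and \ref{sec-B} treat the two possible forms of the Hilbert series, and Section \ref{sec-proof} concludes.

\section{Preliminaries}\label{sec-prelim}
Our terminology for singularities is that of \cite{KM98,Ko13}, and $\ld$ denotes log discrepancy. The rank of a finite abelian group is its minimal number of generators, and $G[m]$ is the $m$-torsion subgroup. By \cite[Lemma 3.1]{Lo26}, for a subgroup $K\subset G$ we have
\[
\max\{c(K),c(G/K)\}\le c(G)\le c(K)+c(G/K).
\]

\subsection{Group actions on klt pairs}
Let a finite abelian group $G$ act faithfully on a normal variety $X$. For a subvariety $Z$, let $G_Z$ be the subgroup fixing $Z$ pointwise. If $X$ is smooth at the generic point of $Z$, then $G_Z$ has rank at most $\codim Z$. A \emph{reflection} is a non-trivial element that fixes a prime divisor pointwise. We call such a divisor a \emph{reflection divisor}.

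To study $G_Z$, we may pass to a \emph{slice}, that is, to the preimage of a general complete intersection of codimension $\dim Z$ in $X/G_Z$. This reduces to the case where $Z$ is a point. It preserves faithfulness and the properties of being klt, plt or terminal.

Let $(X,\Delta;x)$ be a klt germ of dimension at least $2$ with an action of $G$. By \cite[Lemma 1]{Xu14} and \cite[Lemma 2.13]{LX20}, it has an invariant \emph{Koll\'ar component}. This is a prime divisor $E=f^{-1}(x)$ for an equivariant projective morphism $f\colon X'\to X$ which is an isomorphism away from $x$, such that $-E$ is $f$-ample and $(X',E+f^{-1}_*\Delta)$ is plt. With $\Delta_E$ the different, the pair $(E,\Delta_E)$ is klt and
\[
-(K_E+\Delta_E)\equiv\ld(E)\cdot(-E|_E).
\]
Hence $E$ is rationally connected \cite{Zh06}. If $\Delta$ has standard coefficients, so does $\Delta_E$.

\begin{lem}\label{lem-germ}
Let $G$ act faithfully on a klt pair $(X,\Delta)$ of dimension at most $4$. Then $c(G_Z)<\codim Z$ for every proper subvariety $Z$.
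\end{lem}
\begin{proof}
For a divisor the group $G_Z$ is cyclic. Otherwise take a slice and a Koll\'ar component $E$. The kernel of the action of $G_Z$ on $E$ is cyclic, and the image has complexity at most $\codim Z-1$ by Theorem \ref{thm-known}.
\end{proof}

\begin{lem}\label{lem-cut}
Let $(V,\mathfrak a^t\mathfrak b)$ be klt, where $V$ is affine and $\Q$-Gorenstein, $\mathfrak a$ is an ideal, $t\ge1$, and $\mathfrak b$ is a formal product of ideals with positive exponents. Let $V'$ be the zero scheme of a general linear combination of generators of $\mathfrak a$. Then $V'$ is normal and $(V',\mathfrak a^{t-1}\mathfrak b)$ is klt.
\end{lem}
\begin{proof}
The ideal $\mathfrak a$ vanishes on no divisor. On a log resolution, the pullback of $V'$ is the divisor of $\mathfrak a$ plus a general member of a free linear system. So $(V,V',\mathfrak a^{t-1}\mathfrak b)$ is plt, and the claim follows by adjunction \cite[5.50, 5.51]{KM98}.
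\end{proof}

\subsection{Euler characteristics modulo $p$}
Let $Q$ be a finite abelian $p$-group. For elementary $Q$ the next statement is contained in \cite{KZ24}. We also need other groups, and we include a proof by a count of Chevalley--Warning type.

\begin{proposition}\label{prop-chi}
Let $Q$ act faithfully on a smooth projective variety $Z$ of dimension $n$. If $c(Q)>n$, then $p$ divides $\chi(\OOO_Z)$.
\end{proposition}
\begin{proof}
Let $q_1,\dots,q_s=q$ be the invariant factors of $Q$. Write $\C(Z)=\C(Y)(f_1^{1/q_1},\dots,f_s^{1/q_s})$, where $Y$ is a smooth projective model of $Z/Q$ on which the components $B_j$ of the divisors $\dv f_i$ have simple normal crossings. The normalization of $Y$ in $\C(Z)$ has quotient singularities, so
\[
\chi(\OOO_Z)=\sum_{0\le e_i<q_i}\chi\Bigl(Y,\ \sum_j\bigl\lfloor l_j(e)/q\bigr\rfloor B_j\Bigr),\qquad l_j(e)=\sum_ie_i\frac q{q_i}\ord_{B_j}f_i .
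\]
By Riemann--Roch, $\chi(Y,\sum u_jB_j)$ is an integral combination of products $\prod_j\binom{u_j}{k_j}$ with $\sum k_j\le n$. Modulo $p$, the number $\binom{\lfloor l/q\rfloor}{k}$ is the coefficient of $T^{qk}$ in $(1+T)^l$. Therefore $\chi(\OOO_Z)$ is congruent to a combination of coefficients of monomials of degree at most $qn$ in the power series
\[
\sum_e\prod_j(1+T_j)^{l_j(e)}=\prod_i(U_i-1)^{q_i-1},\qquad U_i=\prod_j\bigl(1+T_j^{q/q_i}\bigr)^{\ord_{B_j}f_i},
\]
over $\mathbb F_p$. This series has order at least $\sum(q_i-1)q/q_i=q\,c(Q)>qn$.
\end{proof}

\begin{defin}
Let $Q$ act on a projective variety $X$. A $Q$-invariant irreducible closed subvariety $Z\subset X$ is \emph{$Q$-essential} if $p\nmid\chi(\OOO_{\widetilde Z})$ for a resolution $\widetilde Z$ of $Z$.
\end{defin}

Fixed points are essential. By Proposition \ref{prop-chi}, every essential $Z$ satisfies
\begin{equation}\label{eq-ess}
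c(Q/Q_Z)\le\dim Z.
\end{equation}

\begin{lem}[cf. {\cite{Ha19}}]\label{lem-dev}
Let $\mathscr F$ be a $Q$-equivariant coherent sheaf on $X$.
\begin{enumerate}
\item If $\Supp\mathscr F$ contains no essential subvariety, then $p\mid\chi(\mathscr F)$.
\item Let $Z$ be an invariant irreducible subvariety with no proper essential subvariety. If $\mathscr F$ is an $\OOO_Z$-module of rank $r$, then $\chi(\mathscr F)\equiv r\chi(\OOO_{\widetilde Z})\bmod p$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Noetherian induction on the support. In (2), split $\mathscr F$ into eigensheaves for $Q_Z$ and twist them by characters of $Q$, so that $Q_Z$ acts trivially. By Hilbert's Theorem 90 the generic stalk is then equivariantly isomorphic to $\C(Z)^r$. So $\mathscr F$ and the derived direct image of $\OOO_{\widetilde Z}^r$ differ by equivariant sheaves with smaller support, to which (1) applies.

In (1), a filtration reduces us to an $\OOO_Z$-module, where $Z$ is reduced and its components $Z_i$ form one orbit. If $Z$ is irreducible, use (2). Otherwise $\mathscr F$ differs from $\bigoplus\mathscr F|_{Z_i}$ by sheaves with smaller support, and the number of the $Z_i$ is divisible by $p$.
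\end{proof}

\begin{lem}\label{lem-strict}
Let all actions below be faithful, and all dimensions at most $4$.
\begin{enumerate}
\item If $Q$ acts on a projective klt pair $(X,\Delta)$ with a proper essential subvariety, then $c(Q)<\dim X$.
\item Let $Q$ act on a klt germ $(X;x)$, and let $E$ be an invariant Koll\'ar component with $\ld(E)>1$. Then $E$ has a proper essential subvariety. In particular, $c(Q/Q_E)<\dim X-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq-ess} and Lemma \ref{lem-germ}. In (2), the divisor
\[
E-\bigl(K_{X'}+(1-\epsilon)E\bigr)\equiv(1-\ld(E)+\epsilon)E
\]
is $f$-ample for small $\epsilon>0$. Kawamata--Viehweg vanishing gives $Rf_*\OOO_{X'}(E)=\OOO_X=Rf_*\OOO_{X'}$. So the rank one sheaf $\OOO_{X'}(E)/\OOO_{X'}$ on $E$ has Euler characteristic $0$, while $\chi(\OOO_{\widetilde E})=1$. Now apply Lemma \ref{lem-dev}(2).
\end{proof}

\section{Terminal singularities}\label{sec-terminal}
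This section is devoted to the following local result.

\begin{thm}\label{thm-local}
Let $P=(\Z/3)^5$ act faithfully on a four-dimensional terminal germ $(X;x)$. Assume that for every reflection in $P$, the reduced divisorial part of its fixed locus is Cartier. Then $X/P$ is smooth and $P$ is generated by reflections.
\end{thm}

\subsection{Three lemmas on $3$-groups}

\begin{lem}\label{lem-surf}
A faithful action of $(\Z/3)^2$ on a klt surface germ contains a reflection.
\end{lem}
\begin{proof}
Otherwise $(\Z/3)^2$ is a quotient of a finite subgroup of $\mathrm{GL}_2(\C)$ acting freely on $\C^2\setminus\{0\}$. The Sylow $3$-subgroups of such a group are cyclic.
\end{proof}

\begin{lem}\label{lem-fermat}
Let $(\Z/3)^3$ act faithfully and without fixed points on a normal projective rational surface $Z$. Then there are curves $C_1,\dots,C_4\subset Z$, fixed pointwise by four distinct subgroups of order $3$, with $|K_Z+C_i|\ne\varnothing$. Consequently, if $B\ge0$ and $K_Z+B$ has negative degree with respect to an ample divisor, then the coefficients of the $C_i$ in $B$ have sum less than $1$.
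\end{lem}
\begin{proof}
By \cite{Be07}, the action is birational to the diagonal action on the Fermat cubic surface. The four coordinate sections are invariant elliptic curves. They give smooth elliptic curves on an equivariant resolution $\widetilde Z$, and $|K_{\widetilde Z}+C_i|\ne\varnothing$ by adjunction. They are not contracted in $Z$, since $Z$ has no fixed point. The last assertion follows by taking convex combinations of the $K_Z+C_i$.
\end{proof}

\begin{lem}\label{lem-lift}
Let an elementary abelian $3$-group $Q$ act faithfully on a pair $(V,E+\Delta)$, where $E$ is an invariant prime divisor with $Q_E\ne1$. Let $F\subset E$ be a prime divisor with $Q_F\ne Q_E$, and assume that the pair is plt at the generic point of $F$.
\begin{enumerate}
\item Exactly one reflection divisor $F'\ne E$ contains $F$, and $F$ has coefficient $1$ in $\Diff_E(F')$.
\item If $F\not\subset\Supp\Diff_E(\Delta)$, then $Q_F=Q_E\times Q_{F'}$ and $F'\not\subset\Supp\Delta$.
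\end{enumerate}
\end{lem}
\begin{proof}
A slice along $F$ is a cyclic quotient $\C^2/\mu_m$, with $E$ the image of an axis. The lift of $Q_F$ to $\C^2$ preserves this axis, so we may assume that it is diagonal. Then $Q_F$ lies in the torus $(\C^*)^2/\mu_m$. As $Q_F$ is not cyclic, it is the whole $3$-torsion subgroup. So the reflection curves are exactly the two toric boundary curves, which gives (1). In (2) we have $m=1$, and $\Delta$ does not pass through the generic point of $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}
Let $I_1,\dots,I_N\subset P$ be the subgroups of order $3$ generated by reflections, and let $x_j$ be a semi-invariant equation of the fixed divisor of $I_j$. The group $I_i$ acts non-trivially on $x_i$. It fixes $x_j$ for $j\ne i$, since $x_j$ does not vanish on a divisor fixed by $I_i$. So the $I_j$ generate a subgroup $W$ of rank $N$.

Put $U=X/W$, $Y=X/P$ and $y_j=x_j^3$, and let $\m$ be the maximal ideal of $Y$. The group $P_0=P/W\simeq(\Z/3)^{5-N}$ acts on $U$ without reflections. By the Hurwitz formula, $U$ and $Y$ are $\Q$-Gorenstein, and $(U,\frac23\sum\dv y_j)$ is klt. Hence
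\begin{equation}\label{eq-klt}
(U,\m^{2N/3})\ \text{is klt}.
\end{equation}
Since $X$ is terminal and all ramification indices over $Y$ are at most $3$, we also have
\begin{equation}\label{eq-third}
\ld\Bigl(F;\,Y,\ \tfrac23\sum\dv y_j\Bigr)>\tfrac13\quad\text{for every exceptional divisor $F$ over $Y$.}
\end{equation}
We prove the theorem for $N\ge4$ and then exclude the other values of $N$.

\smallskip\noindent\emph{Case $N\ge4$.}
If $F$ lies over the closed point, then \eqref{eq-third} gives $\ld(F;Y)-2\ord_F\m>\frac13+\frac23\ord_F\m\ge1$. By Lemma \ref{lem-cut}, two general elements of $\m$ cut out a normal surface. By adjunction on a log resolution of $\m$, this surface is terminal, hence smooth. So $Y$ is smooth. Purity of the branch locus gives $U=Y$, that is, $W=P$.

\smallskip\noindent\emph{Case $N=3$.}
By \eqref{eq-klt}, two general elements of $\m$ cut out a klt surface germ in $U$. The group $P_0=(\Z/3)^2$ acts on it freely away from the closed point, contrary to Lemma \ref{lem-surf}.

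\smallskip\noindent\emph{Case $N=2$.}
A general element of $\m$ cuts out a threefold $V\subset U$ with $(V,\m^{1/3})$ klt. The group $P_0=(\Z/3)^3$ acts on $V$ faithfully and without reflections. Let $E\subset V'$ be an invariant Koll\'ar component of $V$, so that
\begin{equation}\label{eq-N2}
3\ld(E)>\ord_E\m .
\end{equation}

Suppose that $(P_0)_E\ne1$. Then $\ord_E\m\ge3$, so $E$ has a proper essential subvariety by Lemma \ref{lem-strict}(2). By \eqref{eq-ess} and Lemma \ref{lem-surf}, the action of $(\Z/3)^2$ on $E$ contains a reflection. Lemma \ref{lem-lift} then gives a reflection on $V$, a contradiction.

So $P_0$ acts faithfully on $E$. By Lemma \ref{lem-strict}, there are no fixed points on $E$, and $\ld(E)\le1$. Non-zero coefficients of $\Delta_E$ are at least $\frac12$. So three of the curves in Lemma \ref{lem-fermat}, say $C_1,C_2,C_3$, do not lie in $\Delta_E$, and $V'$ is smooth at their generic points. The subgroup fixing $C_i$ acts non-trivially on the normal direction to $E$ along $C_i$, because it contains no reflection of $V'$.

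Take $h\in\m$ with $\ord_Eh=\ord_E\m=:e$. By \eqref{eq-N2} we have $e\in\{1,2\}$. As $h$ is invariant, the strict transform of $\dv h$ must contain $C_1,C_2,C_3$. With $L=-E|_E$ we get
\[
eL^2\ge(C_1+C_2+C_3)\cdot L\ge-3K_E\cdot L\ge3\ld(E)L^2,
\]
contrary to \eqref{eq-N2}.

\smallskip\noindent\emph{Case $N\le1$.}
Let $E\subset X'$ be an invariant Koll\'ar component of $X$. As $c(P)>3$, we have $P_E\ne1$, and $\overline P=P/P_E\simeq(\Z/3)^4$ acts faithfully on $E$.

\emph{Step 1: $\overline P$ has no fixed point on $E$.}
Otherwise take a Koll\'ar component of $(E,\Delta_E)$ over such a point. It is a log del Pezzo surface with standard coefficients. The group $\overline P$ acts on it through $(\Z/3)^3$, and by Lemma \ref{lem-germ} there are no fixed points. Three of the curves of Lemma \ref{lem-fermat} lie outside its boundary. Applying Lemma \ref{lem-lift}(2) twice to each of them, we get three distinct subgroups of $P$ generated by reflections. This contradicts $N\le1$.

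\emph{Step 2: $E$ contains two essential divisors.}
An essential curve would be fixed pointwise by a subgroup $(\Z/3)^3\subset\overline P$, which Lemma \ref{lem-germ} forbids. So all proper essential subvarieties of $E$ are divisors. They are reflection divisors by \eqref{eq-ess}, and at least one exists by Lemma \ref{lem-strict}(2).

Suppose that $Z$ is the only one. Choose a semi-invariant $\varphi\in\C(E)$ on which $\overline P_Z$ acts non-trivially, so that $3\nmid\ord_Z\varphi$. Adding the orbits of components of $\dv\varphi$ one at a time and using Lemma \ref{lem-dev}, we find
\[
0=\chi(\OOO_E(\dv\varphi))-\chi(\OOO_E)\equiv\ord_Z\varphi\cdot\chi(\OOO_{\widetilde Z})\not\equiv0\pmod3 .
\]
Thus there are two essential divisors $Z_1\ne Z_2$.

By Lemma \ref{lem-lift}(1) we now have $N=1$. Let $D\subset X'$ be the strict transform of $\dv x_1$. By the same lemma,
\begin{equation}\label{eq-coef}
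\text{every reflection divisor of $E$ lies in $D$ and has coefficient $1$ in $\Delta_E+D|_E$.}
\end{equation}

\emph{Step 3: adjunction.}
Let $E_1$ and $D_1$ be the images of $E$ and $D$ in $X'/I_1$. Put $\Delta_1=\Diff_{E_1}(0)$ and $\Theta=D_1|_{E_1}$. By the Hurwitz formula, $-(K_{E_1}+\Delta_1+\frac23\Theta)$ is ample, and $(E,\Delta_E+D|_E)$ is the crepant pullback of $(E_1,\Delta_1+\Theta)$. The group $I_1$ fixes $Z_i$ pointwise, so we may regard $Z_i$ as a divisor on $E_1$. Its coefficient in $\Delta_1+\Theta$ is $1$. Let $\Theta_i\ne0$ be the part of $\Theta$ supported on $Z_i$.

A general hyperplane section $\Lambda$ of $E_1$ is a klt surface, and the divisors above are $\Q$-Cartier near it. By the Hodge index theorem, $\Theta_1$ and $\Theta_2$ do not span a positive definite plane on $\Lambda$. So, after renumbering,
\[
\Theta_1^2\cdot\Lambda\le\Theta_1\cdot\Theta_2\cdot\Lambda\le\Theta_1\cdot(\Theta-\Theta_1)\cdot\Lambda .
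\]
Consider
\[
B=\Delta_1+\tfrac23\Theta+\tfrac13\bigl(\Theta_1-(\Theta-\Theta_1)\bigr)=\tfrac13(\Delta_1+\Theta)+\tfrac23(\Delta_1+\Theta_1).
\]
The first expression gives $(K_{E_1}+B)\cdot Z_1\cdot\Lambda<0$. Let $Z$ be the normalization of $Z_1$. Let $B_Z$ and $B'_Z$ be the boundaries on $Z$ obtained by adjunction from $B$ and from $\Delta_1+\Theta$. Differents are effective, so the second expression gives
\[
(K_Z+B_Z)\cdot\Lambda<0,\qquad B_Z\ge\tfrac13B'_Z\ge0 .
\]

In particular $Z$ is birationally ruled. It carries a faithful action of $(\Z/3)^3$ without fixed points. If $Z$ were ruled over a curve of positive genus, the Euler characteristic of the structure sheaf of that curve would be prime to $3$. The groups acting on the curve and on the fibers would then both be cyclic by Proposition \ref{prop-chi}, which is impossible. So $Z$ is rational.

By Lemma \ref{lem-fermat}, one of the curves $C_i\subset Z$ has coefficient less than $\frac14$ in $B_Z$, hence less than $1$ in $B'_Z$. By inversion of adjunction on a two-dimensional slice, $(E,\Delta_E+D|_E)$ is plt at the generic point of the image of $C_i$. Lemma \ref{lem-lift}(1), applied to $Z_1\subset E$, gives a second reflection divisor of $E$ through this curve. By \eqref{eq-coef} it also has coefficient $1$, so the pair is not plt there. This contradiction proves the theorem. \qed

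\section{Fano fourfolds and their cones}\label{sec-fano}
Call a finite abelian group $G$ a \emph{counterexample} if $c(G)>4$ and $G$ acts faithfully on a rationally connected fourfold.

\subsection{Reduction to a Fano fourfold}

\begin{proposition}\label{prop-fano}
Every counterexample $G$ acts faithfully on a terminal $G\Q$-factorial Fano fourfold $X$ with $\rho(X)^G=1$. If $B\ge0$ is an invariant $\Q$-divisor and $-(K_X+B)$ is ample, then $(X,B)$ is klt. There are only finitely many counterexamples.
\end{proposition}
\begin{proof}
There is no equivariant rational fibration with rationally connected fibers over a base of dimension $1$, $2$ or $3$. Indeed, Theorem \ref{thm-known} for the base and a general fiber would give $c(G)\le4$. So the equivariant minimal model program \cite{Pr21} ends with a Fano fourfold $X$ as stated.

Suppose that $(X,B)$ is not klt. After decreasing $B$, it is lc and not klt. Since $-(K_X+B)$ is ample, there is a unique minimal lc center $Z$ \cite[\S6]{Am03}. It is invariant, and it is rationally connected by subadjunction \cite{FG12} and \cite{Zh06}. Theorem \ref{thm-known} and Lemma \ref{lem-germ} give $c(G)<\dim Z+\codim Z=4$, a contradiction.

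By \cite{Bi21}, a fixed multiple of $-K_X$ embeds $X$ with bounded degree into a projective space of bounded dimension. In suitable coordinates $G$ is diagonal. The group of diagonal transformations preserving $X$ has a bounded number of components, because the Hilbert scheme is of finite type. This group is finite, since otherwise the orbits of a subgroup $\C^*$ would give an equivariant fibration into rational curves. So $|G|$ is bounded.
\end{proof}

From now until Section \ref{sec-proof}, let $q$ be either $4$ or an odd prime, and let $p$ be the prime dividing $q$. \emph{We assume that some counterexample contains $(\Z/q)^5$, and we let $G$ be one of maximal order.} Let $X$ be as in Proposition \ref{prop-fano}. Write $G=G_p\times G'$, where $G_p$ is the Sylow $p$-subgroup.

\subsection{The cone}
The classes of invariant Weil divisors form a finitely generated subgroup of rank one in $\mathrm{Cl}(X)$. It has no torsion. Indeed, a torsion class defines a quasi-\'etale cyclic cover of $X$, obtained by extracting a root of a semi-invariant function. This cover is a klt Fano variety, and it is an abelian cover of $X/G$ by Kummer theory. A non-trivial cover would contradict the maximality of $G$.

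Let $H$ be an ample invariant generator, and write $-K_X\sim\iota H$. Put
\[
R=\bigoplus_{m\ge0}H^0(X,mH),\qquad\hX=\operatorname{Spec}R,\qquad\tG=G\times\C^* .
\]
For $Z\subset X$ let $\widehat Z\subset\hX$ be the cone over $Z$. Over the smooth locus of $X$, the punctured cone is a principal $\C^*$-bundle. For $B$ as in Proposition \ref{prop-fano} the pair $(\hX,\widehat B)$ is klt. This follows from \cite[Lemma 3.1]{Ko13}, since $\hX$ is a quasi-\'etale cover of the cone for a Cartier multiple of $H$.

An \emph{eigenvector} will mean an eigenvector of $\tG$, and $\theta_f$ denotes the character of an eigenvector $f$. The ring $R$ is Gorenstein. Its canonical module is generated by an eigenvector of degree $\iota$, whose character we denote by $\omega$. Every effective invariant divisor on $X$ is defined by an eigenvector in $R$.

Let $g\in G$ fix a prime divisor pointwise. Let $D$ be the $G$-orbit of that divisor, with equation $x\in R$. Then $g$ has a unique lift to $\tG$ that acts trivially on $\widehat D$. This lift multiplies $x$ by a root of unity of the same order as $g$. It fixes every eigenvector not divisible by $x$. In particular,
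\begin{equation}\label{eq-indep}
\text{the lifts of reflections along distinct orbits $D$ are independent in $\tG$.}
\end{equation}

\subsection{Hilbert series modulo $p$}
Let $\tG'\subset\tG$ consist of the elements of finite order prime to $p$. Fix a prime over $p$ in the ring of algebraic integers. It identifies the roots of unity of order prime to $p$ with $\overline{\mathbb F}_p^{\,*}$. For $a\in\tG'$ and a finitely generated $\tG$-equivariant $R$-module $M$, put
\[
\Phi^M_a(t)=\sum_m\operatorname{tr}(a\,|\,M_m)\,t^m\in\overline{\mathbb F}_p(t).
\]
Write $\Phi_a=\Phi_a^R$, and let $\nu(a)$ be the order of its pole at $t=1$. For a scalar $\lambda\in\tG'$ we have $\Phi^M_{a\lambda}(t)=\Phi^M_a(\lambda t)$. Since $R$ is Gorenstein of dimension $5$,
\begin{equation}\label{eq-dual}
\Phi_a(0)=1,\qquad\Phi_a(t)=-\omega(a)^{-1}t^{-\iota}+O(t^{-\iota-1})\ \text{ at }\infty,\qquad\Phi_1(1/t)=-t^\iota\Phi_1(t).
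\end{equation}
So $\Phi_a$ has a pole in $\overline{\mathbb F}_p^{\,*}$. In other words,
\begin{equation}\label{eq-pole}
\text{every $g\in G'$ has a lift $a\in\tG'$ with $\nu(a)>0$.}
\end{equation}

Let $X^a\subset X$ be the image of the fixed locus of $a$ on the punctured cone. We regard supports of graded modules as subsets of $X$. For $m\gg0$, the number $\dim M_m$ is the Euler characteristic of a coherent sheaf supported in $\Supp M$. So for any $p$-subgroup $Q\subset G$ and any finitely generated $Q$-equivariant graded module $M$, Lemma \ref{lem-dev} gives:
\begin{equation}\label{eq-vanish}
\text{if $\Supp M$ contains no $Q$-essential subvariety, then $p\mid\dim M_m$ for $m\gg0$.}
\end{equation}

\begin{lem}\label{lem-poles}
Suppose that $\Phi_a^M$ has a pole of order $\nu>0$ at $t=1$.
\begin{enumerate}
\item The set $\Supp M\cap X^a$ contains a $G_p$-essential subvariety.
\item If all $G_p$-essential subvarieties of $X$ have dimension at least $2$, then $\nu\le\dim(\Supp M\cap X^a)-1$.
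\end{enumerate}
\end{lem}
\begin{proof}
We use Noetherian induction on the support. After filtering and twisting $M$, we may assume that it is a quotient ring of $R$ in which every non-zero eigenvector $f$ is a non-zero-divisor. Then
\[
\Phi_a^M=\Phi_a^{M/fM}\big/\bigl(1-\theta_f(a)t^{\deg f}\bigr).
\]
If some $f$ has $\theta_f(a)\ne1$, we pass to $M/fM$ without changing $\nu$.

Otherwise $a$ acts trivially on $M$, so $\Supp M\subset X^a$, and (1) follows from \eqref{eq-vanish}. In the situation of (2) we get $\dim\Supp M\ge2$, so $\Supp M$ meets the smooth locus of $X$. Hence there is an $f$ of positive degree prime to $p$. Passing to $M/fM$ lowers both $\nu$ and the dimension of the support by one.
\end{proof}

\begin{proposition}\label{prop-q3}
We have $q=3$. The group $G_3$ has rank $5$, the group $3G_3$ has rank at most $2$, and
\begin{equation}\label{eq-3G}
c(3G)>2 .
\end{equation}
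In particular, $G'$ has rank at least $3$.
\end{proposition}
\begin{proof}
Proposition \ref{prop-chi} gives $c(G_p)\le4$, so $G'\ne1$. By \eqref{eq-pole} and Lemma \ref{lem-poles}, every non-trivial element of $G'$ fixes pointwise a proper $G_p$-essential subvariety. So $c(G_p)<4$ by Lemma \ref{lem-strict}(1). This excludes $q\ge5$.

Let $q=4$. Then $G_2\simeq(\Z/4)^4\times\Z/2^k$, so $G'$ is not cyclic. Let $Z$ be a proper essential subvariety for $Q=(\Z/4)^5$. We claim that $Z$ is a divisor.
\begin{itemize}
\item If $Z$ is a surface, then $Q_Z$ has rank at most $2$. So $c(Q/Q_Z)\ge\frac94$, contrary to \eqref{eq-ess}.
\item If $Z$ is a curve, then $Q/Q_Z$ is cyclic or $(\Z/2)^2$. So $c(Q_Z)\ge3$, contrary to Lemma \ref{lem-germ}.
\item If $Z$ is a point, then a Koll\'ar component $E$ has $c(Q/Q_E)\ge3$, contrary to Lemma \ref{lem-strict}(2).
\end{itemize}
Thus all non-trivial elements of $G'$ are reflections. Choose an odd prime $\ell$ such that $G[\ell]$ has rank $r\ge2$. Distinct subgroups of order $\ell$ fix distinct divisors. So \eqref{eq-indep} gives $(\ell^r-1)/(\ell-1)>r+1$ independent elements in $\tG[\ell]\simeq(\Z/\ell)^{r+1}$, which is impossible.

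Hence $q=3$, and $c(G_3)<4$ forces $G_3\simeq(\Z/3)^3\times\Z/3^k\times\Z/3^l$. If $c(3G)\le2$, then $G'$ has rank at most $4$, so $G$ has rank $5$ and $c(G)=\frac{10}3+\frac13c(3G)\le4$. This proves \eqref{eq-3G}. The last assertion follows from $3G\simeq3G_3\times G'$.
\end{proof}

\section{Reflections of order three}\label{sec-refl}
Put $P=G[3]\simeq(\Z/3)^5$, and let $\Sigma$ be its fixed locus on $X$. It is finite by Lemma \ref{lem-germ}. Let $D_1,\dots,D_N$ be the $G$-orbits of reflection divisors of $P$. Let $x_j\in R$ be the equation of $D_j$, with degree $w_j$ and character $\theta_j$. Let $g_j\in\tG$ be a reflection of order $3$ along $\widehat D_j$, and put $W=\langle g_1,\dots,g_N\rangle\simeq(\Z/3)^N$. For $a\in\tG$ write
\[
\supp a=\{j\mid\theta_j(a)\ne1\}.
\]

\begin{lem}\label{lem-list}
Let $Z$ be a proper $P$-essential subvariety of $X$ that is not a point of $\Sigma$. Then $\codim Z\le2$. Exactly $\codim Z$ of the divisors $D_j$ contain $Z$, and they are smooth and transversal at its generic point.

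If $a\in\tG$ acts trivially on $\widehat Z$, then
\[
\supp a\subset\{j\mid Z\subset D_j\},\qquad\omega(a)=\prod_j\theta_j(a).
\]
If moreover $\supp a=\varnothing$, then $a=1$. If $\supp a\subset\{j\}$, then $a$ acts trivially on $\widehat D_j$.
\end{lem}
\begin{proof}
If $Z$ is a curve, then $P_Z$ has rank at least $4$ by \eqref{eq-ess}. This contradicts Lemma \ref{lem-strict}(2) for a slice. So $\codim Z\le2$, and $X$ is smooth at the generic point of $Z$. By \eqref{eq-ess}, the rank of $P_Z$ equals $\codim Z$. Hence $P_Z$ acts on the normal space as the full diagonal $3$-torsion group, which proves the first assertions. Thus the $x_j$ vanishing on $Z$ give a basis of the conormal space of $\widehat Z$ at a general point. The other assertions follow by linearizing $a$ at that point.
\end{proof}

\begin{proposition}\label{prop-six}
We have $N\le5$. If $N=5$, then every eigenvector in $R_1$ is proportional to one of the $x_j$.
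\end{proposition}
\begin{proof}
If $N\ge6$, put $W_0=\langle g_1,\dots,g_6\rangle$ and $y_j=x_j^3$ for $j\le6$. If $N=5$ and $s\in R_1$ is another eigenvector, put $W_0=W$, $y_j=x_j^3$ for $j\le5$, and $y_6=s$. In both cases the $y_j$ are functions on $U=\hX/W_0$, and
\[
\Bigl(U,\ \tfrac23\sum_{j=1}^6\dv y_j\Bigr)
\]
is klt. Indeed, it is the quotient of the klt pair $(\hX,0)$ or $(\hX,\frac23\dv s)$.

On $U^3=U\times U\times U$, let $\mathfrak a_j$ be the ideal generated by the three pullbacks $y_j^{(1)},y_j^{(2)},y_j^{(3)}$. For every divisor $F$ over $U^3$ we have
\[
2\ord_F\mathfrak a_j\le\tfrac23\sum_{k=1}^3\ord_Fy_j^{(k)} .
\]
A product of klt pairs is klt. Hence $(U^3,\prod_j\mathfrak a_j^{2+\epsilon})$ is klt for small $\epsilon>0$.

For each $j$ take two general linear combinations of the $y_j^{(k)}$, and let $V$ be the common zero scheme of these twelve functions. By Lemma \ref{lem-cut}, it is a klt cone of dimension $15-12=3$ on which no $\mathfrak a_j$ vanishes identically. It is invariant under the diagonal action of $\tG/W_0$, because the three generators of $\mathfrak a_j$ have the same character. Away from the zeros of the $\mathfrak a_j$, the twelve divisors are general members of free linear systems. So $V$ is not contained in the locus of points with non-trivial stabilizer, and the action on $V$ is faithful.

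Write $\tG/W_0\simeq G^*\times\C^*$, where $G^*$ is the quotient of $G$ by the image of $W_0$. For every multiple $m$ of the exponent of $G^*$, Lemma \ref{lem-germ} at the vertex of $V$ gives
\[
c(G^*)+1-\frac1m=c(G^*\times\mu_m)<3 .
\]
So $c(G^*)\le2$. But $G^*$ surjects onto $G/P\simeq3G$, which contradicts \eqref{eq-3G}.
\end{proof}

\section{Fixed points}\label{sec-fixed}

\begin{proposition}\label{prop-fixed}
Let $x\in\Sigma$, let $v$ be a point of the punctured cone over $x$, and let $A\subset\tG$ be the stabilizer of $v$.
\begin{enumerate}
\item We have $N=5$ and $W=A[3]$, and all the $D_j$ pass through $x$.
\item We have $A\cap\C^*=1$, that is, $H$ is Cartier at $x$.
\item Assume that $\iota=w_k=1$ for some $k$. If $a\in A\cap\tG'$ satisfies $\omega(a)=\theta_k(a)$, then $a$ acts trivially on $\widehat D_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a homogeneous $G$-invariant $h\in R$ with $h(v)=1$ and positive degree. Let $X^\sharp$ be the germ of $\{h=1\}$ at $v$. The group $A$ acts faithfully on $X^\sharp$. With $\mu_r=A\cap\C^*$, the germ $(X;x)$ is the quasi-\'etale quotient $X^\sharp/\mu_r$, so $X^\sharp$ is terminal.

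Since $A/\mu_r=G_x\supset P$ and $c(A)<4$, the group $A[3]$ has rank $5$. Its reflections on $X^\sharp$ are powers of those $g_j$ with $x\in D_j$, and their fixed divisors are $\{x_j=0\}$. Theorem \ref{thm-local} and Proposition \ref{prop-six} give (1), and show that $Y=X^\sharp/W$ is smooth.

We next find the equation of $X^\sharp$ by applying \eqref{eq-third} to weighted blow-ups of $Y$. The differentials of the five functions $y_j=x_j^3$ span the cotangent space of $Y$. Otherwise all $y_j$ lie in an ideal $(z_1,z_2,z_3,z_4^2)$ for some coordinates $z_i$, and the weights $(2,2,2,1)$ give log discrepancy at most $7-\frac{20}3=\frac13$.

Let $I$ be the set of indices occurring in the unique linear relation among the $dy_j$. If $5\in I$, we can write $y_5=\varphi(y_1,\dots,y_4)$, and analytically
\[
X^\sharp=\{x_5^3=\varphi(x_1^3,\dots,x_4^3)\}\subset\C^5 .
\]
For a primitive weight $u\in\Z_{\ge0}^4$ with at least two positive entries, \eqref{eq-third} reads
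\[
u_1+u_2+u_3+u_4>2u(\varphi)+1 .
\]
The permutations of $(1,1,1,2)$ show that $\varphi$ has at least two linear terms. So $|I|\ge3$. Number the indices so that $3,4,5\in I$; any three elements of $I$ may be used for this. The weights $(0,1,1,1)$ and $(1,0,1,1)$ show that $\varphi$ contains pure powers $y_1^{l_1}$ and $y_2^{l_2}$.

Every monomial $\prod y_j^{m_j}$ of $\varphi$ has the same $A$-character as $y_5$. So if $a$ is a cube in $A$, then $\prod\theta_j(a)^{m_j}=\theta_5(a)$. Together with the residue formula for the canonical form of a hypersurface, this gives
\begin{equation}\label{eq-chars}
\theta_3(a)=\theta_4(a)=\theta_5(a)=\theta_1(a)^{l_1}=\theta_2(a)^{l_2},\qquad\omega(a)=\theta_1(a)\theta_2(a).
\end{equation}

Now let $u_1,u_2,u_3$ be positive rational numbers, with $u_3$ at most the $(u_1,u_2)$-weighted order of $\varphi(y_1,y_2,0,0)$. Give $x_1,\dots,x_5$ the weights $(u_1,u_2,u_3,u_3,u_3)$. The initial form of the equation of $X^\sharp$ is a non-degenerate diagonal cubic in $x_3,x_4,x_5$ plus a polynomial in $x_1,x_2$, so it is irreducible. These weights therefore define a valuation on $X^\sharp$. Its log discrepancy is the sum of the weights minus the weight of the equation, which equals $u_1+u_2$; compare \cite[4.6]{Re87}.

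To prove (2), suppose that $1\ne a\in\mu_r$. The groups $A$ and $A/\mu_r$ have the same $3$-rank, so $a$ is a cube in $A$. As $a$ is not a reflection, \eqref{eq-chars} shows that $\theta_1(a)\neq1$ and $\theta_2(a)\ne1$. Write $\theta_j(a)=e^{2\pi iu_j}$ with $0<u_j<1$ for $j=1,2$. Replacing $a$ by $a^{-1}$ if needed, we have $u_1+u_2\le1$. Let $u_3$ be the weighted order of $\varphi(y_1,y_2,0,0)$, so that $e^{2\pi iu_3}=\theta_5(a)$. The corresponding valuation takes integer values on $a$-invariant functions. It therefore gives an exceptional divisor over $X$ with log discrepancy at most $u_1+u_2\le1$, although $X$ is terminal.

In (3), the element $a$ is a cube, since its order is prime to $3$. If $|I\setminus\{k\}|\ge3$, choose the numbering with $k=1$. Then \eqref{eq-chars} gives $\theta_j(a)=1$ for all $j\ne1$, as required.

Otherwise $I=\{3,4,5\}\ni k$, and we derive a contradiction. The weights $(1,1,2,2,2)$ give a divisor over $x$ with log discrepancy $0$ for $(X,D_k)$. Let $M$ be a general very ample divisor through $x$, and put $B=(1-\epsilon)D_k+\delta M$ with $0<\epsilon\ll\delta\ll1$. The pair $(X,B)$ is not klt at $x$, and it is klt elsewhere by Proposition \ref{prop-fano}. The divisor $H-K_X-B$ is ample, and $H$ is Cartier at $x$. By Nadel vanishing for the $\Q$-Cartier Weil divisor $H$, some element of $R_1$ does not vanish at $x$. This contradicts (1) and Proposition \ref{prop-six}.
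\end{proof}

\begin{corollary}\label{cor-dich}
The series $\Phi_1$ has no pole other than $t=1$. If $W$ does not contain the scalars $\mu_3$, then $\Phi_1=1/(1-t)$. The latter condition on $W$ holds if $\Sigma\ne\varnothing$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem-list}, there are finitely many $P$-essential subvarieties. Choose a general point on the cone over each. By Lemma \ref{lem-list} and Proposition \ref{prop-fixed}, the stabilizers of these points in $P\times\C^*$ lie in $W$ and contain no non-trivial scalar. The first assertion now follows from Lemma \ref{lem-poles}(1). The last one follows from Proposition \ref{prop-fixed}(1),(2).

If $\mu_3\not\subset W$, there is a character $\gamma$ of $P\times\C^*$ that is trivial on $W$ and has degree prime to $3$. Choose a $P$-invariant homogeneous $h\in R$, of positive degree divisible by $3$, that vanishes at none of the chosen points. Their orbits are closed in $\{h\ne0\}$. So $R[1/h]$ has a semi-invariant with character $\gamma$ vanishing at none of them. Clearing denominators, we get a $P$-semi-invariant $f\in R$ of degree prime to $3$ whose divisor contains no $P$-essential subvariety. By \eqref{eq-vanish}, $(1-t^{\deg f})\Phi_1$ is a polynomial. So the pole of $\Phi_1$ is simple, and \eqref{eq-dual} gives $\Phi_1=1/(1-t)$.
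\end{proof}

\section{Case $\Phi_1=1/(1-t)$}\label{sec-A}

\begin{proposition}\label{prop-A}
The case $\Phi_1=1/(1-t)$ does not occur.
\end{proposition}
\begin{proof}
In this case $\iota=1$ and $R_1\ne0$. Take an eigenvector $s\in R_1$, and let $S\in|-K_X|$ be its divisor. It is a single reduced $G$-orbit, and $(X,S)$ is lc by Proposition \ref{prop-fano}.

\emph{Step 1: if $S$ contains a $P$-essential subvariety $Z$, or if $\Sigma\ne\varnothing$, then $S$ is one of the $D_j$.}
For $\Sigma\ne\varnothing$ this follows from Propositions \ref{prop-fixed} and \ref{prop-six}, and then $\Sigma\subset S$. If $Z$ is a divisor, it is clear. Let $Z\subset D_i\cap D_j$ be a surface. If $S$ is neither $D_i$ nor $D_j$, then $s$ is invariant under $g_i$ and $g_j$. So $S$ has multiplicity at least $3$ along $Z$, and $(X,S)$ is not lc.

The series of the module $R/sR$ is $\Psi_a=(1-\theta_s(a)t)\Phi_a$, and $\Psi_1=1$. Hence
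\begin{equation}\label{eq-Psi}
\text{if $a\in\tG'$ acts trivially on $\widehat S$, then $\Psi_a=1$ and $\Phi_a=1/(1-\theta_s(a)t)$.}
\end{equation}
The character $\psi=\omega/\theta_s$ has degree $0$, so it is a character of $G$. Put $T=G'\cap\ker\psi$. The group $G'/T$ is cyclic.

\emph{Step 2: the elements of $T$.}
Let $1\ne g\in T$, and choose a lift $a$ with $\nu(a)>0$. By \eqref{eq-Psi}, the element $a$ does not act trivially on $\widehat S$: such a lift would have $\theta_s(a)\ne1$ and no pole at $1$. By Lemma \ref{lem-poles}, it acts trivially on $\widehat Z$ for a proper $G_3$-essential subvariety $Z$.

Suppose that $Z\subset S$. Then $S=D_k$ for some $k$, and $\omega(a)=\theta_k(a)$. By Lemma \ref{lem-list} or Proposition \ref{prop-fixed}(3), the element $a$ acts trivially on $\widehat S$, a contradiction. So $Z\not\subset S$. Hence $Z$ is not a point, and $\omega(a)=\theta_s(a)=1$. By Lemma \ref{lem-list}, the subvariety $Z$ is a surface in some $D_i\cap D_j$, and
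\[
\supp a=\{i,j\},\qquad\theta_i(a)\theta_j(a)=1 .
\]
The lifts with $\theta_s(a)=1$ form a subgroup, which we identify with $T$. Thus $(\theta_1,\dots,\theta_N)$ embeds $T$ into $(\C^*)^N$, and each non-trivial element has exactly two non-trivial coordinates, inverse to each other.

\emph{Step 3: $T\simeq(\Z/2)^2$.}
The group $T$ is not cyclic, since $G'$ has rank at least $3$. So not all supports coincide. If $a,b\in T\setminus\{1\}$ have different supports, then these supports share one index, and both $ab$ and $ab^{-1}$ are trivial in that coordinate. So $a$ and $b$ are involutions. It follows that $T\simeq(\Z/2)^2$, with supports $\{1,2\}$, $\{2,3\}$, $\{1,3\}$ after renumbering. None of $D_1,D_2,D_3$ equals $S$.

\emph{Step 4.}
If $3G_3$ were cyclic, then $3G/T$ would be cyclic, and $c(3G)<2$. So $P_0=(3G_3)[3]$ has rank $2$. Let $Z$ be any $G_3$-essential surface. The group $(G_3)_Z$ has rank $2$, and $G_3/(G_3)_Z\simeq(\Z/3)^3$ by \eqref{eq-ess}. So $(G_3)_Z\supset3G_3$ and $P_Z=P_0$. Thus $g_j\in P_0\times\mu_3$ whenever $D_j$ contains a $G_3$-essential surface.

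By \eqref{eq-indep}, the elements $g_1,g_2,g_3$ generate $P_0\times\mu_3$, and no other $D_j$ contains such a surface. Also $\mu_3\subset W$, so $\Sigma=\varnothing$ by Corollary \ref{cor-dich}. By Step 1, every $G_3$-essential subvariety of $S$ is a component of $S$.

Since $G'\ne T$, there is $g\in G'$ with $\psi(g)\ne1$. For a lift $a$ of $g$, \eqref{eq-dual} gives $\Psi_a(0)=1$ and $\Psi_a(\infty)=\psi(g)^{-1}$. So $\Psi_a$ is not constant, and we may choose the lift so that $\Psi_a$ has a pole at $1$. By Lemma \ref{lem-poles}, the element $a$ acts trivially on a component of $\widehat S$, hence on $\widehat S$. This contradicts \eqref{eq-Psi}.
\end{proof}

\section{Case $\Phi_1\ne1/(1-t)$}\label{sec-B}

\begin{proposition}\label{prop-B}
The case $\Phi_1\ne1/(1-t)$ does not occur.
\end{proposition}
\begin{proof}
By Corollary \ref{cor-dich}, we have $\mu_3\subset W$ and $\Sigma=\varnothing$. So Lemma \ref{lem-poles}(2) applies, and $\Phi_1=b(t)/(1-t)^3$ for a polynomial $b\in\mathbb F_3[t]$. By \eqref{eq-dual}, it is palindromic of degree $3-\iota$, and $b(0)=1$. As $b\ne(1-t)^2$, the pair $(b,\iota)$ is one of
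\begin{equation}\label{eq-b}
(1,\,3),\qquad(1+t,\,2),\qquad((1+t)^2,\,1),\qquad(1+t^2,\,1).
\end{equation}

\emph{Step 1: the weights.}
The order of a $W$-semi-invariant along $\widehat D_j$ is determined modulo $3$ by its character. So $R$ is a free $R^W$-module with basis $\prod x_j^{e_j}$, $0\le e_j\le2$. Since $\mu_3\subset W$, all degrees in $R^W$ are divisible by $3$. Hence $\Phi_a\prod_j(1-\theta_j(a)t^{w_j})$ is a function of $t^3$, that is, a cube in $\overline{\mathbb F}_3(t)$. The factors with $3\mid w_j$ are cubes themselves. With $J=\{j\mid3\nmid w_j\}$ we obtain
\begin{equation}\label{eq-cube}
\Phi_a(t)\prod_{j\in J}\bigl(1-\theta_j(a)t^{w_j}\bigr)=\Pi_a(t)^3,\qquad\Pi_a\in\overline{\mathbb F}_3(t).
\end{equation}

Take $a=1$. The order at $t=1$ shows that $3$ divides $|J|$. The set $J$ is non-empty because $\mu_3\subset W$, and $N\le5$. So we may assume that $J=\{1,2,3\}$ and $w_1\le w_2\le w_3$.

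Let $\lambda$ be a root of unity of order $m>1$ prime to $3$. By \eqref{eq-cube},
\[
\#\{j\in J: m\text{ divides }w_j\}\equiv-\ord_{t=\lambda}b\pmod3 .
\]
Thus if $b(\lambda)\ne0$, then $m$ divides all three weights or none of them. For the four cases in \eqref{eq-b}, this forces $(w_1,w_2,w_3)$ to be, respectively,
\[
(w,w,w),\qquad(1,2,2),\qquad(1,1,2),\qquad(2,4,4).
\]
In each case the character $\eta=\theta_1\theta_2\theta_3/\omega$ has degree $w_1+w_2+w_3-\iota=3(w_3-1)$, which is prime to $w_3$.

\emph{Step 2: the poles.}
Let $a\ne1$ satisfy $\nu(a)>0$, and let $k(a)=\#\{j\in J\mid\theta_j(a)=1\}$. By Lemmas \ref{lem-poles} and \ref{lem-list}, we have $\nu(a)\le2$ and $1\le|\supp a|\le2$. By \eqref{eq-cube}, $k(a)\equiv\nu(a)\bmod3$, so $k(a)=\nu(a)$.

If $\nu(a)=1$, then $\supp a$ consists of two elements of $J$. If $\nu(a)=2$, then $a$ is a reflection by Lemma \ref{lem-poles}(2), so $\supp a$ is a single element of $J$. In both cases Lemma \ref{lem-list} gives
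\begin{equation}\label{eq-supp}
\varnothing\ne\supp a\subset J,\qquad\eta(a)=1 .
\end{equation}
The equalities $k(a)=\nu(a)$ and $|J|=\nu(1)$ also show that no $\Pi_a$ has a finite pole. So every $\Pi_a$ is a polynomial, of degree $w_3-1$ by \eqref{eq-dual}.

\emph{Step 3.}
Let $g\in G'$, and let $a\in\tG'$ be any lift. The polynomial $1-\theta_3(a)t^{w_3}$ has $w_3$ distinct roots. One of them is not a root of $\Pi_a$, and by \eqref{eq-cube} it is a pole of $\Phi_a$. So $g$ has a lift $a$ with $\nu(a)>0$ and $\theta_3(a)=1$. This lift lies in
\[
K=\{a\in\tG'\mid\theta_3(a)=\eta(a)=1\}.
\]
The degrees of $\theta_3$ and $\eta$ are coprime, so $K$ contains no non-trivial scalar. Hence $K\to G'$ is an isomorphism, and every $a\in K$ has $\nu(a)>0$. By \eqref{eq-supp}, the pair $(\theta_1,\theta_2)$ embeds $K$ into $(\C^*)^2$. So $G'$ has rank at most $2$, contrary to Proposition \ref{prop-q3}.
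\end{proof}

\section{Proof of main results}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (2) is contained in Proposition \ref{prop-fano}. Suppose that $c(G)>4$ and $d_1\ne2$. Then $s\ge5$, and $d_1$ is divisible by $q=4$ or by an odd prime $q$. So there is a counterexample containing $(\Z/q)^5$, and the standing assumption of Section \ref{sec-fano} holds. Propositions \ref{prop-q3}, \ref{prop-A} and \ref{prop-B} show that this is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-list}]
By Theorems \ref{thm-known} and \ref{thm-main}, we need to list the groups with $d_1\ge3$ and $c(G)\le4$. All groups with $s\le4$ satisfy the inequality. For $s\ge6$ only $(\Z/3)^6$ does. For $s=5$ the inequality is equivalent to $c(d_1G)\le5-d_1$.

If $d_1=5$, we get (9). If $d_1=4$, then $4G$ is cyclic or $(\Z/2)^2$, which gives (4) and (8). If $d_1=3$, then $3G$ has rank at most $2$, or is one of
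\[
(\Z/2)^2\times\Z/2k,\qquad\Z/2\times(\Z/4)^2,\qquad(\Z/3)^3,\qquad(\Z/2)^4 .
\]
This gives (2), (3), (5), (6) and (7). Finally, $c((\Z/m)^5)\le4$ exactly when $m\le5$.
\end{proof}

\end{document}
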